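# A short proof of the Γ-limit for phase separation in a fractured material

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stinson and Wittig proved that a Cahn–Hilliard energy coupled to an Ambrosio–Tortorelli energy Γ-converges to a Griffith energy plus the area of the phase boundary outside the crack. We give a short proof of the full theorem, including compactness and the lower bound for pieces that escape to infinity. The surface lower bound comes from one estimate on segments. The recovery sequence for the concentration comes from one formula, which requires no regularity of the phase boundary.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be a bounded open set with Lipschitz boundary, and write $\mathcal H=\mathcal H^{d-1}$. Let $Q(A)=\mathbb CA:A$ be a positive definite quadratic form on symmetric matrices, and let $e_0$ be a symmetric matrix. We assume:

- $W:\mathbb R\to[0,\infty)$ is continuous, vanishes exactly at $0$ and $1$, and satisfies $|s|\le C(1+W(s))$.
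- $V:[0,1]\to[0,\infty)$ is continuous and vanishes exactly at $1$.
- $\phi:[0,1]\to[0,1]$ is continuous and nondecreasing, vanishes exactly at $0$, and $\phi(1)=1$.

Set
$$\alpha=2\int_0^1\sqrt W,\qquad b(m)=4\int_m^1\sqrt V,\qquad \beta=b(0),$$
and assume, as in [SW], that
$$\alpha\le b(m)+\alpha\,\phi(m)\qquad\text{for all } m\in[0,1].\tag{1}$$

Let $\varepsilon_n,\delta_n,\sigma_n$ be positive sequences tending to $0$, with $\varepsilon_n/\delta_n\to0$. Write $M_n(c)=W(c)/\varepsilon_n+\varepsilon_n|\nabla c|^2$. For $(c,u,z)\in H^1(\Omega;\mathbb R\times\mathbb R^d\times[0,1])$ define
$$E_n(c,u,z)=\int_\Omega(\phi(z)+\sigma_n)M_n(c)+(z^2+\delta_n^2)\,Q(e(u)-ce_0)+\frac{V(z)}{\delta_n}+\delta_n|\nabla z|^2\,dx .$$
For $c\in BV(\Omega;\{0,1\})$, $u\in GSBD^2(\Omega)$ and $z=1$ define
$$E(c,u)=\alpha\,\mathcal H(J_c\setminus J_u)+\int_\Omega Q(e(u)-ce_0)\,dx+\beta\,\mathcal H(J_u).$$
Both energies are $+\infty$ on all other triples. The jump set $J_c$ agrees with $\partial^*\{c=1\}$ up to an $\mathcal H$-null set, and $|Dc|=\mathcal H\llcorner J_c$. Reduced boundaries are taken inside $\Omega$.

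Let $\mathcal P=(P_i)$ be a finite or countable Caccioppoli partition of $\Omega$, and put $\partial^*\mathcal P=\bigcup_i\partial^*P_i$. We say that $u_n\to u$ *modulo $\mathcal P$* if there are rigid motions $a_{n,i}$ (affine maps with skew gradient) such that
$$u_n-\sum_i a_{n,i}\chi_{P_i}\to u\ \text{ in measure},\qquad |a_{n,i}-a_{n,j}|\to\infty\ \text{ a.e. for } i\ne j .$$

**Theorem.** *The energies $E_n$ Γ-converge to $E$ with respect to convergence in measure. More precisely:*

**(i)** *If $\limsup E_n(c_n,u_n,z_n)=C_0<\infty$, then along a subsequence $z_n\to1$ and $c_n\to c\in BV(\Omega;\{0,1\})$ in measure, and $u_n\to u\in GSBD^2(\Omega)$ modulo a partition $\mathcal P$ with $\sum_i\mathcal H(\partial^*P_i)\le C(C_0)$.*

**(ii)** *Let $z_n\to1$ and $c_n\to c\in BV(\Omega;\{0,1\})$ in measure, and let $u_n\to u\in GSBD^2(\Omega)$ modulo $\mathcal P$. With $\Sigma=J_u\cup\partial^*\mathcal P$,*
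$$\liminf E_n(c_n,u_n,z_n)\ge\alpha\,\mathcal H(J_c\setminus\Sigma)+\int_\Omega Q(e(u)-ce_0)\,dx+\beta\,\mathcal H(\Sigma).$$

**(iii)** *For every $(c,u)\in BV(\Omega;\{0,1\})\times GSBD^2(\Omega)$ there are $(c_n,u_n,z_n)\to(c,u,1)$ in measure with $E_n(c_n,u_n,z_n)\to E(c,u)$.*

### Previous work

The theorem is due to Stinson and Wittig [SW, Theorems 3.1 and 3.2], whose proof is the only one I know of. It builds on the uncoupled results of Modica and Mortola [MM, M] and Ambrosio and Tortorelli [AT], and on the extensions of the latter to linear elasticity by Iurlano [I] and Chambolle and Crismale [CC1].

For (ii), [SW] prove the one-dimensional inequality, show that convergence modulo $\mathcal P$ passes to slices, and reassemble the slices.

For (iii), they approximate $\{c=1\}$ in $BV$ norm by a set that is $C^1$ outside a closed null set, using [DFP] and Sard's theorem (their Lemma 6.1). A covering argument then controls the parallel surfaces of this set away from the crack (their Lemma 6.2). Finally they excise the singular set.

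### What is new

1. **Upper bound.** Formula (8) below, averaged over one parameter, replaces both geometric lemmas and the excision. We never regularize the phase boundary or examine how it meets the crack.
2. **Lower bound.** Lemma 1 bounds the density of the limit energy at every jump point, directly from the definition of a jump point. We need no one-dimensional Γ-limit, no slicing theorem for jump sets or partitions, and no supremum of measures over directions.
3. **Hypotheses.** The proof in [SW] uses $V\in C^2$ and $V'\le0$. Here continuity of $V$ suffices.

Several ideas are borrowed. The transition profiles come from [M], the recovery of $u$ and $z$ from [AT], and the blow-up method from [FM]. The plan of the compactness proof and the use of (1) come from [SW]. Diverging rigid motions are normalized as in [CC2]. Difference quotients were used for free-discontinuity energies in [G], and convolutions for recovery sequences in [P]. Choosing a good level of a mollified function is classical [AFP, Theorem 3.42].

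### Quoted results

Besides basic Sobolev and $BV$ theory, we use three standard facts.

**(A)** [AFP, Theorem 2.56] Let $\mu$ be a Radon measure on $\Omega$. If $\limsup_{r\to0}\mu(\overline B_r(x))/(\omega_{d-1}r^{d-1})\ge\gamma$ at every point of a Borel set $S$, then $\mu(S)\ge\gamma\mathcal H(S)$.

**(B)** [AFP, Theorem 2.106] If $K$ is a finite union of compact subsets of $C^1$ hypersurfaces and $d_K=\operatorname{dist}(\cdot,K)$, then $|\{d_K<r\}|/(2r)\to\mathcal H(K)<\infty$ as $r\to0$.

**(C)** [DM, Theorem 9.1] Let $u\in GSBD^2(\Omega)$ and $|\xi|=1$. On almost every line parallel to $\xi$, the function $u\cdot\xi$ is locally $BV$ with approximate derivative $e(u)\xi\cdot\xi$. Hence, locally in measure as $t\to0$,
$$\Delta_tu:=t^{-1}\big(u(\cdot+t\xi)-u\big)\cdot\xi\ \to\ e(u)\xi\cdot\xi .$$

We also use two general theorems on the space $GSBD^2$, which [SW] use for the same purposes. Neither involves a phase field or a concentration, and our proof of (ii) uses neither.

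**(D) Compactness** [CC2, Theorem 1.1]. If $v_n\in GSBD^2(\Omega)$ and $\|e(v_n)\|_{L^2}+\mathcal H(J_{v_n})$ is bounded, then a subsequence converges modulo some $\mathcal P$ to some $u\in GSBD^2(\Omega)$, and $\mathcal H(\partial^*\mathcal P)\le\liminf\mathcal H(J_{v_n})$.

**(E) Density** [CC1, Theorem 1.1]. For $u\in GSBD^2(\Omega)$ there are $v_k\in SBV^2(\Omega;\mathbb R^d)\cap L^\infty$ with $v_k\to u$ in measure, $e(v_k)\to e(u)$ in $L^2$, and $\mathcal H(J_{v_k}\triangle J_u)\to0$. Each $J_{v_k}$ is closed in $\Omega$ and lies in finitely many closed pieces of $C^1$ hypersurfaces, and $v_k\in W^{1,\infty}(\Omega\setminus J_{v_k};\mathbb R^d)$.

## 2. Compactness

Let $\mu_n$ be the integrand of $E_n(c_n,u_n,z_n)$. Young's inequality gives
$$\mu_n\ge 2\sqrt{V(z_n)}\,|\nabla z_n|+2\phi(z_n)\sqrt{W(c_n)}\,|\nabla c_n| .\tag{2}$$
If the energies are bounded, then also
$$\int_\Omega V(z_n)\le C\delta_n,\qquad\int_{\{z_n>1/2\}}W(c_n)\le C\varepsilon_n .\tag{3}$$
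Thus $z_n\to1$ and $\operatorname{dist}(c_n,\{0,1\})\to0$ in measure.

Choose nonnegative functions $\zeta\in C^1([0,1])$ and $\psi\in C^1_c(\mathbb R)$ with $\zeta=0$ on $[0,\frac12]$, $\zeta=1$ near $1$, $\psi=1$ near $0$, and $\psi=2$ near $1$. Put
$$w_n=\zeta(z_n)\psi(c_n).$$
Since $|\zeta'|\le C\sqrt V$, $\zeta\le C\phi$ and $|\psi'|\le C\sqrt W$, (2) gives $|\nabla w_n|\le C\mu_n$. So $w_n$ is bounded in $BV(\Omega)$. As $w_n-1-c_n\to0$ in measure, a subsequence of $c_n$ converges in measure to some $c\in BV(\Omega;\{0,1\})$.

By the coarea formula there are $t_n\in(0,\frac12)$ such that the sets $A_n=\{w_n>t_n\}$ have perimeter at most $C(C_0)$ in $\Omega$. We have $|\Omega\setminus A_n|\to0$. On $A_n$ we have $z_n>\frac12$ and $|c_n|\le C$.

Hence $v_n=u_n\chi_{A_n}$ belongs to $GSBD^2(\Omega)$, its strain $\chi_{A_n}e(u_n)$ is bounded in $L^2$, and $\mathcal H(J_{v_n})\le\mathcal H(\partial^*A_n)$. Now (D) and the identity $\sum_i\mathcal H(\partial^*P_i)=2\mathcal H(\partial^*\mathcal P)$ prove (i). ∎

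## 3. The lower bound

We may assume that the liminf in (ii) is a finite limit. After passing to a subsequence, the convergences in measure hold a.e., and $\mu_n\,dx$ converges weakly* in $\Omega$ to a measure $\mu$ with $\mu(\Omega)\le\lim E_n(c_n,u_n,z_n)$. Since $\Sigma\cup J_c$ is Lebesgue null, it suffices to prove
$$\mu(J_c\setminus\Sigma)\ge\alpha\mathcal H(J_c\setminus\Sigma),\qquad\mu(\Sigma)\ge\beta\mathcal H(\Sigma),\qquad\mu\ge Q(e(u)-ce_0)\,dx.\tag{4}$$

### 3.1. Segments

Call a segment $[x,y]\subset\Omega$ with $x\neq y$ *good* if:

- both endpoints lie in $\bigcup_iP_i$, and the three pointwise convergences hold there;
- the precise representatives of all $c_n,u_n,z_n$ are absolutely continuous on it, with derivatives given by their gradients;
- $|(a_{n,i}-a_{n,j})(x)\cdot(y-x)|\to\infty$ for all $i\ne j$.

Along a diagonal subsequence, each $a_{n,i}-a_{n,j}$ with $i\ne j$, divided by its diverging norm, tends to a nonzero affine map $a_{ij}$. Let $N$ be the union of $\{0\}$ and the proper subspaces $\{h:a_{ij}(\cdot)\cdot h\equiv0\}$. It is a Lebesgue-null cone. If $h\notin N$, then $a_{ij}(x)\cdot h\ne0$ for a.e. $x$. So *for every $h\notin N$, almost every segment $[x,x+h]\subset\Omega$ is good.*

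Let $[x,y]$ be good, with unit direction $\xi$, $x\in P_i$ and $y\in P_j$. Skew-symmetry gives $a_{n,j}(y)\cdot\xi=a_{n,j}(x)\cdot\xi$, and therefore
$$(u_n(y)-u_n(x))\cdot\xi=(u(y)-u(x))\cdot\xi+(a_{n,j}-a_{n,i})(x)\cdot\xi+o(1).\tag{5}$$

**Lemma 1.** *Let $I=[x,y]$ be good, and put $L(x,y)=\liminf_n\int_I\mu_n$.*

*(a) If $c(x)\ne c(y)$, then $L(x,y)\ge\alpha$.*

*(b) If $0<m<1$ and $L(x,y)<b(m)$, then $x$ and $y$ lie in the same $P_i$, and*
$$|(u(y)-u(x))\cdot\xi|\le C_m|y-x|^{1/2},$$
*with $C_m$ independent of $I$.*

*Proof.* Let $m_n=\min_Iz_n$. Since $z_n\to1$ at both endpoints, (2) gives
$$\int_I\mu_n\ge b(m_n)+\alpha\,\phi(m_n)\,|c(y)-c(x)|-o(1).$$
Together with (1), this proves (a).

In case (b), along a subsequence we have $\int_I\mu_n\le\beta$ and, by the same inequality, $m_n>m$. Along it,
$$|(u_n(y)-u_n(x))\cdot\xi|\le\int_I|e(u_n)-c_ne_0|+C\int_I(1+W(c_n))\le\frac{C|I|^{1/2}}m+C|I|+\frac{C\varepsilon_n}{\phi(m)} .$$
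So the left side of (5) stays bounded, which forces $i=j$. Letting $n\to\infty$ gives the estimate. ∎

We integrate over segments by Fubini's theorem. If $[x,x+h]\subset U'\subset\Omega$ for all $x\in U$, then
$$\int_U\Big(\int_{[x,x+h]}\mu_n\Big)dx\le|h|\int_{U'}\mu_n .\tag{6}$$

### 3.2. The surface terms

Let $v$ be one of the functions $c$, $u$, $\chi_{P_i}$. Let $x_0$ be any jump point of $v$, with normal $\nu$ and one-sided approximate limits $v^\pm$. Put $\gamma=\alpha$ in the first case. In the other two, put $\gamma=b(m)$ with $m\in(0,1)$ arbitrary.

Take $h\notin N$ with $|h|<1$ and $h\cdot\nu>0$. If $v=u$, also require $(u^+-u^-)\cdot h\ne0$. The oblique cylinder
$$Z=\{w'-sh:\ w'\perp\nu,\ |w'|<1-|h|,\ 0<s<1\}$$
has volume $\omega_{d-1}(1-|h|)^{d-1}\,h\cdot\nu$.

For $w\in Z$, the points $x=x_0+rw$ and $y=x+rh$ lie in opposite halves of $B_r(x_0)$. Thus $v(y)-v(x)\to v^+-v^-$ in measure on $Z$ as $r\to0$. By Lemma 1, $L(x,y)\ge\gamma$ for all $w$ outside a subset of $Z$ of measure $o(1)$. Here we use (a) for $c$, the first conclusion of (b) for $\chi_{P_i}$, and the second for $u$.

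Fatou's lemma and (6) now give
$$\gamma\,(|Z|-o(1))\,r^d\le\int_{x_0+rZ}L(x,x+rh)\,dx\le r|h|\,\mu(\overline B_r(x_0)).$$
Therefore
$$\liminf_{r\to0}\frac{\mu(\overline B_r(x_0))}{\omega_{d-1}r^{d-1}}\ge\gamma\,(1-|h|)^{d-1}\,\frac{h\cdot\nu}{|h|}.$$
Almost every $h$ in the half-ball is admissible, so we can let $h\to0$ with $h/|h|\to\nu$. Then let $m\to0$. The density of $\mu$ is thus at least $\alpha$ on $J_c$, and at least $\beta$ on $\Sigma\subset J_u\cup\bigcup_iJ_{\chi_{P_i}}$. By (A), the first two inequalities in (4) hold.

### 3.3. The elastic term

Let $\chi_n=\chi_{\{z_n>1/2\}}$. The fields $F_n=\chi_n(e(u_n)-c_ne_0)$ are bounded in $L^2$, so we may assume $F_n\rightharpoonup F$. Then also $z_nF_n\rightharpoonup F$. Since $\mu_n\ge Q(z_nF_n)$, convexity gives $\mu\ge Q(F)\,dx$. It remains to identify $F$.

By (3) and $|c_n|\le C(1+W(c_n))$, the functions $\chi_nc_n$ are equi-integrable, so they converge to $c$ in $L^1$. Hence $H_n=\chi_ne(u_n)$ is equi-integrable and converges weakly in $L^1$ to $F+ce_0$.

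Fix a unit vector $\xi\notin N$ and an open set $U\Subset\Omega$. For fixed small $t>0$, (5) shows that $\Delta_tu_n\to\Delta_tu$ a.e. in $U$ outside $\bigcup_i\big(P_i\setminus(P_i-t\xi)\big)$. The measure of this set tends to $0$ with $t$, by continuity of translations and $\sum_i|P_i|<\infty$. So by (C), if $t_n\to0$ slowly enough,
$$\Delta_{t_n}u_n\to e(u)\xi\cdot\xi\quad\text{in measure on }U.$$

Compare $\Delta_{t_n}u_n$ with the average
$$\bar H_n(x)=\int_0^1H_n(x+st_n\xi)\,\xi\cdot\xi\,ds .$$
For a.e. $x$ they agree, unless $z_n\le\frac12$ somewhere on $[x,x+t_n\xi]$. In that case either $z_n(x)<\frac34$ or, by (2), the integral of $\mu_n$ over the segment is at least $2\int_{1/2}^{3/4}\sqrt V$. By (6), these $x$ form a set of measure at most $|\{z_n<\frac34\}|+Ct_n\to0$.

The averages $\bar H_n$ are equi-integrable, so $\bar H_n\to e(u)\xi\cdot\xi$ in $L^1(U)$. Moving the average onto a test function shows that also $\bar H_n\to(F+ce_0)\xi\cdot\xi$ in distributions. Taking a countable dense set of directions $\xi$, we obtain $F=e(u)-ce_0$. This proves (4), and hence (ii). ∎

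## 4. The upper bound

Let $E''(c,u)$ be the infimum of $\limsup E_n(c_n,u_n,z_n)$ over all sequences converging to $(c,u,1)$ in measure. By the usual diagonal argument, the infimum is attained and $E''$ is lower semicontinuous. In view of (ii) with $\mathcal P=\{\Omega\}$, it suffices to prove $E''\le E$.

Fix $\lambda>0$ and put $R=\lambda^{-1/2}$. For $Y\in\{W,V\}$ let $q_Y$ be the inverse of $[0,1]\ni y\mapsto\int_0^y(Y+\lambda)^{-1/2}$, extended by $0$ to the left and by $1$ to the right. It is Lipschitz and piecewise $C^1$, and its transition takes place within $[0,R]$.

Put $G_Y=Y(q_Y)+(q_Y')^2$, with $q_Y'=0$ at the two corners. During the transition $q_Y'=\sqrt{Y(q_Y)+\lambda}$, so $G_Y\le2\sqrt{Y(q_Y)+\lambda}\;q_Y'$ there. Hence
$$\int_{\mathbb R}G_W\le\alpha_\lambda:=2\int_0^1\sqrt{W+\lambda},\qquad 2\int_{-\lambda}^\infty G_V\le\beta_\lambda:=2\lambda V(0)+4\int_0^1\sqrt{V+\lambda}.\tag{7}$$
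As $\lambda\to0$, we have $\alpha_\lambda\to\alpha$ and $\beta_\lambda\to\beta$.

Set $\rho_n=\lambda\delta_n$, so that $\varepsilon_n/\rho_n\to0$.

### 4.1. The concentration

We mollify $c$ at scale $\rho_n$, which keeps the perimeter carried by a set $K$ within distance $\rho_n$ of $K$. We then sharpen the transition to width $\varepsilon_n$.

**Lemma 2.** *Let $\Omega'\supset\overline\Omega$ be open, let $c\in BV(\Omega';\{0,1\})$, and let $K$ be any compact set. Put $\theta_n=\chi_{\{d_K>\rho_n\}}+\sigma_n$. There are Lipschitz functions $c_n:\Omega\to[0,1]$ with $c_n\to c$ in $L^1(\Omega)$ and*
$$\limsup_n\int_\Omega\theta_nM_n(c_n)\le\alpha_\lambda|Dc|(\overline\Omega\setminus K).$$

*Proof.* Write $\varepsilon,\rho$ for $\varepsilon_n,\rho_n$, with $n$ large. Take $k\in C_c^\infty(B_1)$ with $\int k^2=1$, and let $k_\rho=\rho^{-d/2}k(\cdot/\rho)$. On $\overline\Omega$ define the smooth functions
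$$f=k_\rho^2*c,\qquad g=k_\rho^2*|Dc|+\rho .$$
Then $0\le f\le1$ and $|\nabla f|\le g$. The Cauchy–Schwarz inequality gives $|\nabla g|^2\le4g\,(|\nabla k_\rho|^2*|Dc|)$. Consequently
$$\int_\Omega g\le C,\qquad\int_\Omega\frac{|\nabla g|^2}{g}\le\frac C{\rho^2},\qquad\int_\Omega|\nabla g|\le\frac C\rho .$$

For $t\in(0,1)$ define
$$\boxed{\,c^t=q_W(s),\qquad s=\frac{f-t}{\varepsilon g}.\,}\tag{8}$$
We have $\varepsilon g\nabla s=\nabla f-\varepsilon s\nabla g$, and $G_W(s)=0$ unless $0\le s\le R$. Hence
$$M_n(c^t)\le\frac{G_W(s)}\varepsilon\Big(1+R\varepsilon\frac{|\nabla g|}g\Big)^2 .$$
Integrate in $t$ at fixed $x$. Since $dt=-\varepsilon g\,ds$, (7) gives
$$\int_0^1M_n(c^t)\,dt\le\alpha_\lambda\Big(g+2R\varepsilon|\nabla g|+R^2\varepsilon^2\frac{|\nabla g|^2}g\Big).$$
The last two terms have integral $O(\varepsilon/\rho)=o(1)$ over $\Omega$.

A ball of radius $\rho$ centred in $\{d_K>\rho\}$ misses $K$. Thus
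$$\int_\Omega\theta_ng\le|Dc|\big((\Omega+B_\rho)\setminus K\big)+\rho|\Omega|+C\sigma_n=|Dc|(\overline\Omega\setminus K)+o(1).$$
It follows that
$$\int_0^1\!\!\int_\Omega\theta_nM_n(c^t)\,dx\,dt\le\alpha_\lambda|Dc|(\overline\Omega\setminus K)+o(1).\tag{9}$$

Next, $c^t=\chi_{\{f>t\}}$ unless $0<f-t<R\varepsilon g$. Also $\int_0^1|\chi_{\{f>t\}}-c|\,dt=|f-c|$, because $c\in\{0,1\}$. Therefore
$$\int_0^1\|c^t-c\|_{L^1(\Omega)}\,dt\le\tau_n:=\int_\Omega\big(|f-c|+R\varepsilon g\big)\to0.\tag{10}$$
Choose $t_n$ at which $\int_\Omega\theta_nM_n(c^t)+\tau_n^{-1/2}\|c^t-c\|_{L^1(\Omega)}$ is at most its mean over $t\in(0,1)$. By (9) and (10), $c_n=c^{t_n}$ has both required properties. ∎

### 4.2. The crack and the displacement

**Lemma 3.** *Let $c$ be as in Lemma 2, let $K$ be as in (B), and let $u\in W^{1,\infty}(\Omega\setminus K;\mathbb R^d)$. Then*
$$E''(c,u)\le\alpha|Dc|(\overline\Omega\setminus K)+\int_\Omega Q(e(u)-ce_0)+\beta\mathcal H(K).$$

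*Proof.* Take $c_n$ from Lemma 2, and set
$$z_n=q_V(d_K/\delta_n-\lambda),\qquad u_n=\min\{1,(2d_K/\rho_n-1)^+\}\,u .$$
If $K=\emptyset$, this means $z_n=1$ and $u_n=u$. These functions belong to $H^1$, and $(c_n,u_n,z_n)\to(c,u,1)$ in measure.

*Phase term.* Since $z_n=0$ on $\{d_K\le\rho_n\}$, we have $\phi(z_n)+\sigma_n\le\theta_n$. So Lemma 2 bounds this term.

*Elastic term.* On $\{d_K\le\rho_n\}$ the integrand is at most $C\delta_n^2(1+\rho_n^{-2})$, which is bounded, and the volume of this set tends to $0$. Elsewhere the integrand is at most $(1+\delta_n^2)Q(e(u)-c_ne_0)$, which converges in $L^1$ to $Q(e(u)-ce_0)$.

*Crack term.* Since $|\nabla d_K|\le1$, the integrand is at most $\delta_n^{-1}G_V(d_K/\delta_n-\lambda)$. By (B),
$$\frac1{\delta_n}\int_{\mathbb R^d}G(d_K/\delta_n)\,dx\to2\mathcal H(K)\int_0^\infty G$$
whenever $G=\chi_{[0,a)}$. By linearity this holds for step functions, and by squeezing it holds for every Riemann integrable $G$ with bounded support in $[0,\infty)$. For $G=G_V(\cdot-\lambda)$ the limit is at most $\beta_\lambda\mathcal H(K)$, by (7).

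Add the three bounds and let $\lambda\to0$. ∎

### 4.3. General pairs

Let $(c,u)\in BV(\Omega;\{0,1\})\times GSBD^2(\Omega)$. The approximations in (E) satisfy $E(c,v_k)\to E(c,u)$. By lower semicontinuity of $E''$, we may therefore assume that $u$ has the regularity stated in (E). It remains to move the pair slightly past $\partial\Omega$.

Cover $\partial\Omega$ by finitely many open sets $U_j$, $1\le j\le\ell$, in each of which $\Omega$ is a Lipschitz epigraph in a direction $\nu_j$. Take $0\le\eta_j\in C_c^\infty(U_j)$ with $\sum_j\eta_j>0$ on $\partial\Omega$. For small $t>0$, the diffeomorphism $\mathrm{id}+t\eta_j\nu_j$ fixes $\{\eta_j=0\}$ and sends $\overline\Omega\cap\{\eta_j>0\}$ into $\Omega$. So the composition $T$ of these $\ell$ maps satisfies $T(\overline\Omega)\subset\Omega$, and $T\to\mathrm{id}$ in $C^1(\mathbb R^d)$ as $t\to0$.

Lemma 3 applies to $(c\circ T,u\circ T)$ with $\Omega'=T^{-1}(\Omega)$ and the compact set $K=\overline\Omega\cap T^{-1}(J_u)$. Since $J_{c\circ T}=T^{-1}(J_c)$, it gives
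$$E''(c\circ T,u\circ T)\le\operatorname{Lip}(T^{-1})^{d-1}\big(\alpha\mathcal H(J_c\setminus J_u)+\beta\mathcal H(J_u)\big)+\int_\Omega Q\big(e(u\circ T)-(c\circ T)e_0\big).$$
As $t\to0$, we have $\operatorname{Lip}(T^{-1})\to1$. Moreover $c\circ T\to c$, $u\circ T\to u$ and $\nabla(u\circ T)=(\nabla u\circ T)\nabla T\to\nabla u$ in $L^2(\Omega)$. Lower semicontinuity yields $E''(c,u)\le E(c,u)$, which proves (iii). ∎

## 5. Γ-convergence in measure

Suppose that $(c_n,u_n,z_n)\to(c,\bar u,z)$ in measure with bounded energies. By (i), $z=1$, $c\in BV(\Omega;\{0,1\})$, and a subsequence of $u_n$ converges modulo some $\mathcal P$ to some $u\in GSBD^2(\Omega)$.

On each $P_i$ of positive measure, the affine maps $a_{n,i}$ converge in measure to $\bar u-u$, so their coefficients converge. Since $|a_{n,i}-a_{n,j}|\to\infty$ for $i\ne j$, there is only one such piece. Hence $\bar u-u$ is a rigid motion and $\bar u\in GSBD^2(\Omega)$.

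Now (ii) with $\mathcal P=\{\Omega\}$ gives $\liminf E_n(c_n,u_n,z_n)\ge E(c,\bar u)$. Together with (iii), this completes the proof of the theorem. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[AT] L. Ambrosio, V. M. Tortorelli, Approximation of functionals depending on jumps by elliptic functionals via Γ-convergence, *Comm. Pure Appl. Math.* 43 (1990), 999–1036.

[CC1] A. Chambolle, V. Crismale, A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies, *Arch. Ration. Mech. Anal.* 232 (2019), 1329–1378.

[CC2] A. Chambolle, V. Crismale, Equilibrium configurations for nonhomogeneous linearly elastic materials with surface discontinuities, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 24 (2023), 1575–1610.

[DM] G. Dal Maso, Generalised functions of bounded deformation, *J. Eur. Math. Soc.* 15 (2013), 1943–1997.

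[DFP] G. De Philippis, N. Fusco, A. Pratelli, On the approximation of SBV functions, *Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.* 28 (2017), 369–413.

[FM] I. Fonseca, S. Müller, Quasi-convex integrands and lower semicontinuity in $L^1$, *SIAM J. Math. Anal.* 23 (1992), 1081–1098.

[G] M. Gobbino, Finite difference approximation of the Mumford–Shah functional, *Comm. Pure Appl. Math.* 51 (1998), 197–228.

[I] F. Iurlano, A density result for GSBD and its application to the approximation of brittle fracture energies, *Calc. Var. Partial Differential Equations* 51 (2014), 315–342.

[M] L. Modica, The gradient theory of phase transitions and the minimal interface criterion, *Arch. Ration. Mech. Anal.* 98 (1987), 123–142.

[MM] L. Modica, S. Mortola, Un esempio di Γ-convergenza, *Boll. Un. Mat. Ital. B* (5) 14 (1977), 285–299.

[P] A. Poliakovsky, On the Γ-limit of singular perturbation problems with optimal profiles which are not one-dimensional. Part I: The upper bound, arXiv:1112.2305.

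[SW] K. Stinson, S. Wittig, An elliptic approximation for phase separation in a fractured material, *Adv. Calc. Var.*, doi:10.1515/acv-2024-0093. Numbering follows arXiv:2408.03776.
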